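\documentclass{article}
\usepackage{amsmath,amssymb}

\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\CC{\mathcal{C}}
\def\EE{\mathbb{E}}
\def\poly{\mathrm{poly}}
\def\on{\mathsf{on}}
\def\off{\mathsf{off}}
\def\rest{\mathsf{rest}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\low}[1]{#1^{\downarrow}}

\begin{document}

\title{The Worst-Case Length and Complexity of Graph Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One $k$-coloring of an $n$-vertex graph is to be turned into another by changing one vertex at a time, through proper colorings only. How many steps can this take, and how quickly can one decide whether it is possible? Counting colorings gives the bound $k^n$ for both questions. We show that the correct base is $k/e$. Whenever the task is possible, fewer than $2kn\,(k!)^{n/k}$ steps suffice, while $\Omega_k((k/e-\Oh(\log^2k))^n)$ steps can be necessary, even on $(k-1)$-degenerate graphs. We also decide this PSPACE-complete problem deterministically in time $((1+o(1))k/e)^n\poly(n)$, where $o(1)$ tends to zero as $k$ grows. Finally, a constant-factor improvement of this base would beat step-by-step simulation of linear-space Turing machines by an exponential factor.
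\end{abstract}

\section{Introduction}

The {\em $k$-Color Graph} $\CC_k(G)$ has the proper $k$-colorings of a graph $G$ as its vertices, with an edge between two colorings that disagree at a single vertex. Its basic decision problem is the following.

\medskip\noindent
{\em $k$-Color Path:}\\
{\sc Instance:} An $n$-vertex graph $G$ with $k$-colorings $\alpha$ and $\beta$.\\
{\sc Question:} Are $\alpha$ and $\beta$ in the same component of $\CC_k(G)$?
\medskip

For $k\le3$ this takes polynomial time, and all finite distances are $\Oh(n^2)$~\cite{CHJ11}. For $k\ge4$, Bonsma and Cereceda~\cite{BC09} proved PSPACE-completeness and constructed colorings at superpolynomial distance. Wrochna~\cite{W18} extended the hardness to graphs of bounded bandwidth. Sparse graphs behave much better when there are enough colors: if $G$ is $(k-2)$-degenerate, then $\CC_k(G)$ is connected, and Bousquet and Heinrich~\cite{BH22} showed that its diameter is polynomial for fixed $k$. Cereceda~\cite{Cer07} conjectured that it is quadratic.

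Bonsma and Mouawad~\cite{BM14} studied the variant that asks for a path of length at most $\ell$. They, and independently Johnson et al.~\cite{JKKPP16}, showed that it is fixed-parameter tractable in $k+\ell$. At the other end of the range, it is observed in~\cite{BM14} that the bound on $\ell$ stops being a restriction at $\ell=k^n$, since that is the number of color assignments. For the same reason, breadth-first search solves $k$-Color Path in time $k^n\poly(n)$. We know of no earlier improvement of the base $k$ in either bound, and of no construction that approaches it.

In this paper we determine the base. Let $D_k(n)$ be the largest finite distance in $\CC_k(G)$ over all $n$-vertex graphs $G$. In Sections~\ref{sec:upper} and~\ref{sec:lower} we prove that
\[
\Omega_k\big((k/e-\Oh(\log^2k))^n\big)\;\le\;D_k(n)\;<\;2kn\,(k!)^{n/k},
\]
where $(k!)^{1/k}=k/e+\Oh(\log k)$. The lower bound is attained by $(k-1)$-degenerate graphs. Thus, with one color fewer than in Cereceda's conjecture, distances are essentially as large as they can be in any graph.

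The same constant governs the running time. In Section~\ref{sec:alg} we solve $k$-Color Path, and count the components of $\CC_k(G)$, in time $((1+o(1))k/e)^n\poly(n)$. In Section~\ref{sec:hard} we show that a base below $k/e-K\log^2k$, for a suitable constant $K$, would decide acceptance by a Turing machine on $N$ binary cells in time $\Oh(2^{(1-\delta)N})$ for some $\delta>0$. We compare with space-bounded computation because the Exponential Time Hypothesis, the customary basis for such statements, is refuted in recent preprints~\cite{A26,O26}. Table~\ref{tab} collects the results.

\begin{table}
\caption{The base of the exponential growth in $n$, for large fixed $k$. The entry marked (*) holds unless linear-space computation can be sped up exponentially.}
\label{tab}
\centering\footnotesize
\begin{tabular}{|l|c|c|c|}
\hline
 & trivial bound & upper bound & lower bound\\
\hline
largest finite distance & $k$ & $(k!)^{1/k}$ & $k/e-\Oh(\log^2k)$\\
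\hline
number of components & $k$ & $(k!)^{1/k}$ & $(k!)^{1/k}$\\
\hline
time for $k$-Color Path & $k$ & $k/e+\Oh(k^{2/3}\log k)$ & $k/e-\Oh(\log^2k)$ (*)\\
\hline
\end{tabular}
\end{table}

The closest algorithmic work is that of Makino, Tamaki and Yamamoto~\cite{MTY11}, who use locally minimal solutions to beat $2^n$ for the connectivity problem of bounded-width CNF formulas. We also pass to local minima. We count and list them with the random-order argument behind the Satisfiability Coding Lemma~\cite{PPZ99} and Radhakrishnan's proof of Br\'egman's theorem~\cite{R97}; for counting results on frozen colorings, see~\cite{BBP21}. Our induction for connecting local minima follows the pattern of Newman's lemma~\cite{N42}. The use of string rewriting for lower bounds comes from~\cite{W18}. What is needed in addition is a memory that stores $\log_2(k/e)-o(1)$ bits per vertex and cannot change while it is read. The corresponding extremal question for independent sets is studied in~\cite{BDPT23}.

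Our results have three limits. They are sharp only asymptotically in $k$. The algorithm decides reachability but does not compute distances, and we do not know whether the problem of~\cite{BM14} can be solved with a base below $k$ for unrestricted $\ell$. Finally, we make no progress on Cereceda's conjecture.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$. Colorings are proper. A color is {\em available} for $v$ in a coloring $\gamma$ if no neighbor of $v$ has it; in particular $\gamma(v)$ is available. A graph is {\em $d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Constants in $\Oh_k$ and $\Omega_k$ may depend on $k$.

Given lists $L(v)\subseteq[k]$, an {\em $L$-coloring} gives each vertex a color from its list, and $\CC(G,L)$ is the subgraph of $\CC_k(G)$ induced by the $L$-colorings. Lists can be removed by adding a clique~\cite{BC09}. We need a version of this that controls degeneracy.

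\begin{lem}\label{lem:lists}
Suppose that $1\le|L(v)|<k$ for all $v$, and that $V(G)$ is ordered so that each $v$ has at most $|L(v)|$ earlier neighbors, with equality for $r$ vertices. Then one can construct a $(k-1)$-degenerate graph $G'$ on $|V(G)|+2r+k$ vertices, and an isomorphism from $\CC(G,L)$ to a union of components of $\CC_k(G')$.
\end{lem}

\PF
Put a clique $y_1,\ldots,y_k$ at the front of the order, color $y_i$ with $i$, and join each $v$ to all $y_i$ with $i\notin L(v)$. For each vertex $v$ with equality, choose $c\notin L(v)$ and $c'\ne c$, and delete the edge $vy_c$. Append two vertices $u,u'$, colored $c,c'$, with edges $vu$ and $uu'$, and join both to all $y_i$ with $i\notin\{c,c'\}$.

Each new vertex sees all other colors on new vertices, so it can never be recolored. The colors that new vertices forbid at $v$ are exactly those outside $L(v)$. Every vertex now has at most $k-1$ earlier neighbors.
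\QED

\section{Upper bound on distances}\label{sec:upper}

Suppose that each vertex $v$ has its own linear order $\prec_v$ on $[k]$. A coloring is a {\em local minimum} if every $v$ has its $\prec_v$-first available color.

\begin{lem}\label{lem:minima}
For every $n$-vertex graph, the orders can be chosen so that there are at most $(k!)^{n/k}$ local minima.
\end{lem}

\PF
Let $a_v(\gamma)$ be the number of colors available for $v$ in $\gamma$. For independent uniformly random orders, the expected number of local minima is $\sum_\gamma\prod_v1/a_v(\gamma)$. We bound this sum by a second experiment. Go through the vertices in a uniformly random order, and give each a uniformly random color that is not on an earlier neighbor. Abort if there is none.

Fix a coloring $\gamma$. Let $r_v$ be the number of colors that $\gamma$ does not use on earlier neighbors of $v$; this depends on the random vertex order. By Jensen's inequality, the experiment produces $\gamma$ with probability
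\[
\EE\prod_v\frac1{r_v}\;\ge\;\exp\Big(-\sum_v\EE\ln r_v\Big).
\]
Fix $v$ and put $a=a_v(\gamma)$. For each of the $k-a$ unavailable colors, select a neighbor of $v$ with that color. The number $J$ of selected neighbors that come after $v$ is uniform on $\{0,\ldots,k-a\}$, and $r_v\le a+J\le a(1+J)$. The geometric mean of $1,\ldots,s$ increases with $s$, so $\EE\ln r_v\le\ln a+\frac1k\ln k!$.

Hence $\gamma$ is produced with probability at least $(k!)^{-n/k}\prod_v1/a_v(\gamma)$. These probabilities sum to at most $1$, so the expected number of local minima is at most $(k!)^{n/k}$.
\QED

\begin{thm}\label{thm:upper}
For every graph $G$ on $n\ge1$ vertices, $\CC_k(G)$ has at most $(k!)^{n/k}$ components, and each has diameter less than $2kn\,(k!)^{n/k}$.
\end{thm}

\PF
Take the orders of Lemma~\ref{lem:minima}. From any coloring, repeatedly move some vertex $v$ to a $\prec_v$-earlier available color. This reaches a local minimum within $(k-1)n$ steps, which proves the first claim.

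Put $s=2(k-1)n+1\le2kn$. On a shortest path of length $\ell$, the colorings in positions $0,s,2s,\ldots$ have pairwise distance at least $s$, so they lead to distinct local minima. Thus $\ell/s<\lfloor\ell/s\rfloor+1\le(k!)^{n/k}$.
\QED

Disjoint copies of $K_k$ show that the bound on components is exact when $k$ divides $n$.

\section{Lower bound on distances}\label{sec:lower}

A {\em rewriting system} over an alphabet $\Sigma$ is a set of {\em rules}, each an unordered pair of strings of length two. A {\em rewriting step} replaces two consecutive letters that form one side of a rule by the other side. Two strings are {\em equivalent} if a sequence of such steps joins them.

Fix $k\ge13$ and put $m=k-9$. Let $\Sigma$ be the set of bijections $\pi:\{0,\ldots,m-1\}\to[m]$, so that $|\Sigma|=m!$. We simulate any rewriting system over $\Sigma$, on strings of length $B\ge2$, using $m+\Oh(\log k)$ vertices per letter.

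A letter is stored on a clique, which can be locked. We cannot afford to inspect the vertices of the clique individually, so we inspect $g=\lceil\log_2m\rceil$ subsets. For $0\le i<g$, let $\Lambda_i$ consist of those $u\in\{0,\ldots,m-1\}$ whose $i$-th binary digit is $1$. The sets $\pi(\Lambda_i)$ determine $\pi$, since they give the binary digits of $\pi^{-1}(c)$ for every color $c$. To apply a rule, the simulation verifies one side, unlocks the two cliques, lets them change freely, locks them, and verifies the other side.

\paragraph{Construction}
We name the $k$ colors $0,1,\ldots,m,\rest,\on,\off,\kappa_1,\ldots,\kappa_5$. For each $b\in[B]$, {\em block} $b$ is a clique of {\em tokens} $x_{b,0},\ldots,x_{b,m-1}$ with list $\{0\}\cup[m]$. It {\em holds} $\pi\in\Sigma$ if each $x_{b,u}$ has color $\pi(u)$. For $0\le i<g$, the {\em reader} $r_{b,i}$ has list $[m]\cup\{\rest\}$ and is adjacent to the tokens $x_{b,u}$ with $u\in\Lambda_i$.

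A {\em switch} is a vertex whose list consists of $\off$ and one other color. It is {\em on} when it has the other color. We add the following switches.
\begin{itemize}
\item Each block has a {\em lock}, with list $\{0,\off\}$, adjacent to its tokens.
\item Each reader has a {\em trigger}, with list $\{\rest,\off\}$, adjacent to that reader.
\item Each $c\in[m]$ has a {\em filter}, with list $\{c,\off\}$, adjacent to all readers.
\end{itemize}
While its lock is on, a block holds a letter and none of its tokens can be recolored.

An {\em instruction} is an ordered pair of two-letter strings that either form a rule or are equal. Number the instructions $0,\ldots,h-1$. The {\em tests} of a two-letter string $\pi_0\pi_1$ are the triples $(s,i,c)$ with $s\in\{0,1\}$, $0\le i<g$ and $c\in[m]\setminus\pi_s(\Lambda_i)$, in lexicographic order. Their number $T=2\sum_i(m-|\Lambda_i|)$ does not depend on the string.

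A {\em register} with values $0,\ldots,q$ is a sequence of $q$ further switches, with list $\{\on,\off\}$. It has value $j$ when exactly its first $j$ switches are on. We add three registers.
\begin{itemize}
\item The {\em position} $P$ has values $0,\ldots,2(B-2)$. The value $2(b-1)$ selects blocks $b$ and $b+1$.
\item The register $I$ has values $0,\ldots,2(h-1)$. The value $2j$ selects instruction $j$.
\item The {\em phase} $Q$ has values $0,\ldots,4T$. The odd phases below $2T$ {\em carry}, in order, the tests of the first string of the selected instruction. The odd phases above $2T$ carry those of its second string.
\end{itemize}
The first two entries $(s,i)$ of the carried test depend only on the phase. On each side of $2T$, the phases with a given $(s,i)$ are consecutive odd numbers. We call the integer interval from the first to the last of them a {\em window} for $(s,i)$. Windows are disjoint, and they avoid $0$, $2T$ and $4T$.

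A list coloring of the graph built so far is {\em legal} if it satisfies the following conditions.
\begin{itemize}
\item[(C1)] In each register, the switches that are on form an initial segment.
\item[(C2)] If $0<Q<4T$, then $P$ and $I$ are even.
\item[(C3)] The lock of block $b$ is on, unless $Q=2T$ and $2(b-2)\le P\le2(b-1)$.
\item[(C4)] If $P=2(b-1)$ and $Q$ is in a window for $(s,i)$, then the trigger of $r_{b+s,i}$ is on.
\item[(C5)] If $I$ is even and $Q$ is odd and carries $(s,i,c)$, then all filters other than that of $c$ are on.
\end{itemize}

Regard the switches as Boolean variables. Condition (C1) is a conjunction of clauses with two literals. Given (C1), the statement that a register lies outside an interval is a disjunction of at most two literals. So each condition is a conjunction of clauses with at most five literals, on distinct switches. Conditions (C1)--(C3) need $\Oh(B)+\Oh_k(1)$ clauses, (C4) needs $\Oh(Bg)$, and (C5) needs $\Oh_k(1)$.

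For each clause, with $q\le5$ literals, add a {\em clause vertex} $z$ with list $\{\kappa_1,\ldots,\kappa_q\}$. For its $j$-th literal, let $d_j$ be the color of the corresponding switch that makes the literal false. Add a {\em literal vertex} $z_j$ with list $\{\kappa_j,d_j\}$, adjacent to $z$ and to that switch. This completes the graph $G$ and its lists $L$.

\begin{lem}\label{lem:clauses}
Every $L$-coloring of $G$ restricts to a legal coloring, and every legal coloring extends to an $L$-coloring. If two legal colorings differ on at most one vertex, then any extensions of them are connected in $\CC(G,L)$.
\end{lem}

\PF
If $z$ has color $\kappa_j$, then $z_j$ has color $d_j$, so the $j$-th literal is true. Conversely, if that literal is true, we may give $z$ and $z_j$ these colors and give every other $z_i$ the color $\kappa_i$.

Any two extensions of one legal coloring are connected. In each clause, move the literal vertices of all true literals to their colors $d_j$, then move $z$ to its target, and then move the literal vertices to their targets. The vertices of false literals have the same color in both extensions.

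Finally, if two legal colorings differ on one vertex, each clause has a literal that is true in both. Choosing these literals gives two adjacent extensions.
\QED

It therefore suffices to consider sequences of legal colorings. For $w\in\Sigma^B$, let $\gamma_w$ be the legal coloring in which the blocks hold $w$, all registers are $0$, all locks are on, all triggers and filters are off, and all readers have color $\rest$.

\begin{lem}\label{lem:complete}
If $w$ and $w'$ are equivalent, then $\gamma_w$ can be recolored to $\gamma_{w'}$ through legal colorings.
\end{lem}

\PF
It suffices to treat one rewriting step, say on letters $b$ and $b+1$. With $Q=0$, change $P$ and $I$ so that they select these blocks and the corresponding instruction. Now raise $Q$ from $0$ to $4T$, doing the following at every even phase.
\begin{enumerate}
\item Turn all filters off. If the phase is in no window, turn off the trigger that is on, if any, and return its reader to $\rest$.
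\item If $Q=2T$, turn off the locks of blocks $b$ and $b+1$, rearrange their tokens to hold the new letters, and turn the locks on. This is possible because all readers have color $\rest$, and two tokens can exchange colors in three steps by way of color $0$.
\item If $Q<4T$, let $(s,i,c)$ be the test of the next phase. Give $r_{b+s,i}$ the color $c$, which is on none of its tokens. Turn on its trigger, if it is off, and all filters other than that of $c$.
\end{enumerate}
At most one reader is away from $\rest$ at any time, so these steps are proper, and they respect (C1)--(C5). At $Q=4T$, select the instruction whose two strings both equal the new contents of the two blocks. Running the procedure for this instruction backwards brings $Q$ to $0$. Finally, reset $P$ and $I$.
\QED

\begin{lem}\label{lem:sound}
If $\gamma_w$ can be recolored to $\gamma_{w'}$ through legal colorings in $\ell$ steps, then $w$ can be rewritten to $w'$ in at most $\ell$ steps.
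\end{lem}

\PF
A recoloring step changes at most one register, by one. Whenever $Q\in\{0,4T\}$, all locks are on, so the blocks hold a string and cannot change. Consider a maximal period during which $0<Q<4T$. We show that its effect on the string is at most one rewriting step.

By (C2), the registers $P$ and $I$ are even, and hence constant, during the period. They select two blocks $b,b+1$ and an instruction. By (C3), only these blocks can change, and only while $Q=2T$. So we may assume that $Q$ reaches $2T$.

Before it first does so, the blocks are unchanged, and $Q$ passes through every odd phase on one side of $2T$. Let $\pi_0\pi_1$ be the string of the instruction that belongs to this side. In the phase carrying $(s,i,c)$, conditions (C4) and (C5) force $r_{b+s,i}$ to have color $c$. Hence no token $x_{b+s,u}$ with $u\in\Lambda_i$ has color $c$. It follows that the colors of these tokens lie in $\pi_s(\Lambda_i)$, and by counting they form exactly this set. This holds for all $s$ and $i$, so the two blocks hold $\pi_0\pi_1$ at the start of the period.

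The same argument applies after the last time at which $Q=2T$. So at the end of the period the blocks again hold one of the two strings of the instruction. These strings are equal or form a rule.
\QED

We can now remove the lists.

\begin{thm}\label{thm:sim}
There is an absolute constant $C$ with the following property. For fixed $k\ge13$, every rewriting system over $\Sigma$ and every $B\ge2$, there is a $(k-1)$-degenerate graph $G'$ on at most $B(m+C\log_2k)+\Oh_k(1)$ vertices, with $k$-colorings $\alpha_w$ for $w\in\Sigma^B$, such that:
\begin{enumerate}
\item $\alpha_w$ and $\alpha_{w'}$ are connected in $\CC_k(G')$ if and only if $w$ and $w'$ are equivalent;
\item their distance is at least the number of steps needed to rewrite $w$ to $w'$.
\end{enumerate}
The graph and each $\alpha_w$ can be computed in time polynomial in $B$.
\end{thm}

\PF
Order $V(G)$ as follows: switches, readers, tokens by decreasing index $u$, literal vertices, clause vertices. A switch has no earlier neighbor, and a literal vertex has one. A reader or clause vertex $v$ has exactly $|L(v)|$. The token $x_{b,u}$ is preceded by its lock, by $m-1-u$ tokens of its block, and by one adjacent reader for each digit $1$ of $u$. There are at most $u$ such digits, so it has at most $m=|L(x_{b,u})|-1$ earlier neighbors.

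Thus Lemma~\ref{lem:lists} applies with $r=\Oh(Bg)+\Oh_k(1)$. Apart from its $Bm$ tokens, the resulting graph has $\Oh(Bg)+\Oh_k(1)$ vertices. Let $\alpha_w$ be the image of an extension of $\gamma_w$. Both claims follow from Lemmas~\ref{lem:clauses}, \ref{lem:complete} and~\ref{lem:sound}.
\QED

It remains to find a rewriting system with long distances. We use the mechanism of the reflected Gray code.

\begin{lem}\label{lem:counter}
Over an alphabet of size $W\ge4$, there is a rewriting system in which, for every $B\ge2$, two equivalent strings of length $B$ are at least $(W-3)^{B-1}$ steps apart.
\end{lem}

\PF
Write the alphabet as $\{\#,1,\ldots,M\}$, where $M=W-1$. For $1\le j<M$, allow the letter $j$ to be replaced by $j+1$, and conversely, in three situations: the preceding letter is $\#$; it is $1$ and $j$ is odd; it is $M$ and $j$ is even. Consider the strings that consist of $\#$ followed by $B-1$ numbers. They are closed under rewriting.

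By induction on $i\ge2$, letter $i$ can be brought to any number without changing later letters. So $\#1\cdots1$ is equivalent to a string that ends in $M$.

Let $\tau_i$ be the least length of a rewriting sequence that takes letter $i$ from $1$ to $M$. By reversal, going from $M$ to $1$ takes equally long. We have $\tau_2\ge M-1$. For $i\ge3$, consider the first step at which letter $i$ goes from $j$ to $j+1$, for $j=1,\ldots,M-1$. These steps occur in this order, and at them letter $i-1$ is alternately $1$ and $M$. Hence $\tau_i\ge(M-2)\tau_{i-1}$, and $\tau_B\ge(M-2)^{B-1}$.
\QED

Apply Theorem~\ref{thm:sim} to this system with $W=m!$. For large $n$, take $B$ as large as the bound on the number of vertices permits, and add isolated vertices. The distance is then $\Omega_k(\lambda^n)$ with $\lambda=(m!-3)^{1/(m+C\log_2k)}$. Since $m!-3\ge(m/e)^m$ and $m=k-9$, we have $\ln\lambda\ge\ln(k/e)-\Oh(\log^2k/k)$. This gives:

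\begin{thm}\label{thm:lower}
For every sufficiently large $k$ and all large $n$, some $(k-1)$-degenerate graph on $n$ vertices has two $k$-colorings whose distance is finite and at least $\Omega_k((k/e-\Oh(\log^2k))^n)$.
\end{thm}

\section{Hardness}\label{sec:hard}

Fix a deterministic one-tape Turing machine $U$ with tape alphabet $\{0,1\}$. It can detect the ends of its tape and never leaves it.

\medskip\noindent
{\em $U$-Acceptance:}\\
{\sc Instance:} A string $x\in\{0,1\}^N$.\\
{\sc Question:} Does $U$ accept when started on a tape of $N$ cells containing $x$?
\medskip

Direct simulation takes time $2^N\poly(N)$. We know of no general way to reduce the base $2$.

\begin{thm}\label{thm:hard}
For every $U$ there are constants $K$ and $k_0$ with the following property. Suppose that, for some $k\ge k_0$, the $k$-Color Path problem on $(k-1)$-degenerate graphs can be solved in time $\Oh(c^n)$, where $1<c\le k/e-K\log_2^2k$. Then $U$-Acceptance can be solved in time $\Oh(2^{(1-\delta)N})$ for some $\delta>0$.
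\end{thm}

\PF
We may assume that, on accepting, $U$ fills the tape with zeros and halts on the first cell in a fixed state. There is then a single accepting configuration for each $N$.

Cut the tape into $B=\lceil N/t\rceil\ge2$ segments of $t$ cells, of which the last may be shorter. Describe a segment by one letter, which records its contents, whether it is the first or last segment, and the state and head position if the head is in it. This needs at most $C_Ut2^t$ letters, for a constant $C_U$. Take the largest $t$ for which this is at most $m!$. Then
\[
t\;\ge\;\log_2m!-\Oh(\log k)\;\ge\;m\log_2(k/e)-\Oh(\log k),
\]
where the implied constants may depend on $U$.

Introduce a rule for every move of $U$ that begins and ends within two consecutive segments. Rewriting steps from a configuration are then exactly the moves of $U$ and their reversals. Every configuration has at most one successor, and the accepting one has none. So the configurations equivalent to the accepting one are precisely those that lead to it; this is the standard observation behind symmetric computation~\cite{LP82}.

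Theorem~\ref{thm:sim} now gives an equivalent instance of $k$-Color Path with $n\le N(m+C\log_2k)/t+\Oh_k(1)$. By the assumption on $c$,
\[
(m+C\log_2k)\log_2c\;\le\;m\log_2(k/e)+\Oh(\log^2k)-\Omega(K\log^2k).
\]
This is less than $t$ when $K$ and $k_0$ are large enough. Hence $c^n=\Oh(2^{(1-\delta)N})$ for some $\delta>0$.
\QED

\section{Exact algorithm}\label{sec:alg}

Lemma~\ref{lem:minima} alone does not give an algorithm: we have to list the local minima and find out which of them are connected. We do both with a slightly larger family of colorings. From now on, all vertices use the natural order on $[k]$.

A {\em descent} recolors one vertex with a smaller available color. Every edge of $\CC_k(G)$ is a descent in one direction. A coloring is {\em greedy} if it admits no descent. It is {\em almost greedy} if each vertex has at most one available color smaller than its own. Fix an order on the pairs (vertex, color), and let $\low\gamma$ be the greedy coloring obtained from $\gamma$ by repeatedly performing the first possible descent. This takes at most $(k-1)n$ steps.

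Let $H$ be the graph on the greedy colorings that has an edge between $\low\gamma$ and $\low\delta$ for every almost greedy $\gamma$ and every descent $\gamma\to\delta$.

\begin{lem}\label{lem:H}
Two colorings $\alpha$ and $\beta$ are connected in $\CC_k(G)$ if and only if $\low\alpha$ and $\low\beta$ are connected in $H$.
\end{lem}

\PF
Every coloring $\gamma$ is connected to $\low\gamma$ in $\CC_k(G)$, and so are the two ends of an edge of $H$ to each other. This proves one direction.

Write $\gamma\sim\delta$ if $\low\gamma$ and $\low\delta$ are connected in $H$. For the other direction, we show that $\gamma\sim\delta$ for every descent $\gamma\to\delta$, by induction on $\sum_v\gamma(v)$. If $\gamma$ is almost greedy, this holds by the definition of $H$. So suppose that some vertex $x$ has two available colors smaller than $\gamma(x)$. We claim that $\delta\sim\delta'$ for any two descents $\gamma\to\delta$ and $\gamma\to\delta'$.

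Assume first that the two descents use different new colors. If they recolor the same vertex, then one of $\delta,\delta'$ descends to the other. If they recolor different vertices, then performing both gives a proper coloring to which both $\delta$ and $\delta'$ descend. Either way, the induction hypothesis gives $\delta\sim\delta'$.

If the two descents use the same new color, then $x$ has a descent $\gamma\to\delta''$ with a different new color. By the previous case, $\delta\sim\delta''\sim\delta'$. This proves the claim.

Now let $\gamma\to\delta'$ be the first descent of $\gamma$. Then $\low{\delta'}=\low\gamma$, so $\gamma\sim\delta'\sim\delta$.
\QED

\begin{lem}\label{lem:list}
For each fixed $k\ge2$, the almost greedy $k$-colorings of an $n$-vertex graph can be listed deterministically in time $\mu_k^n\poly(n)$, where $\mu_k=k/e+\Oh(k^{2/3}\log k)$.
\end{lem}

\PF
Choose a prime $p$ with $\max(n,k,3)\le p\le2\max(n,k,3)$, and identify the vertices with distinct elements of $\mathbb F_p$. For a uniformly random polynomial $f$ of degree at most two over $\mathbb F_p$, the values $f(v)\in\{0,\ldots,p-1\}$ are uniform and $3$-wise independent. Order the vertices by increasing $f(v)$, with a fixed rule for ties.

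Given a coloring $\gamma$, list in increasing order the colors that are not on earlier neighbors of $v$. The {\em rank} $j_v$ is the position of $\gamma(v)$ in this list. For a given $f$, the ranks determine $\gamma$.

For $0\le\tau<p$ and $j\in[k]$, put
\[
M_\tau=\big\lceil k(1-\tau/p)+k^{2/3}\big\rceil+2,
\qquad
q_\tau(j)=\begin{cases}(1-1/k)/M_\tau&\text{if }j\le M_\tau,\\ 1/k^2&\text{otherwise.}\end{cases}
\]
Then $\sum_jq_\tau(j)\le1$. The {\em weight} of a sequence of ranks, for an initial segment of the vertices, is the product of the numbers $q_{f(v)}(j_v)$. So the weights of all sequences of a given length sum to at most $1$.

Fix an almost greedy coloring $\gamma$ and a vertex $v$. For each unavailable color smaller than $\gamma(v)$, select a neighbor of $v$ with that color. Let $X$ count the selected neighbors $u$ with $f(u)\ge f(v)$. At most one smaller color is available, so $j_v\le X+2$.

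Conditioned on $f(v)=\tau$, the variable $X$ is a sum of fewer than $k$ pairwise independent indicators. Its mean is at most $k(1-\tau/p)$ and its variance is at most $k/4$. By Chebyshev's inequality, $j_v>M_\tau$ with probability at most $k^{-1/3}/4$. With $\eta=k^{-1/3}+4/k$, we obtain
\begin{align*}
\EE\big[-\ln q_{f(v)}(j_v)\big]
&\le\frac1p\sum_{\tau=0}^{p-1}\ln M_\tau+\frac2k+\frac{\ln k}{2k^{1/3}}\\
&\le\ln k+\int_0^1\ln(y+\eta)\,dy+\frac2k+\frac{\ln k}{2k^{1/3}}\\
&=\ln(k/e)+\Oh(k^{-1/3}\log k).
\end{align*}
The second line depends only on $k$. Let $\mu_k$ be its exponential, rounded up to an integer. Summing over $v$, we see that for some $f$ the rank sequence of $\gamma$ has weight at least $\mu_k^{-n}$.

The algorithm tries all $p^3$ polynomials. For each, it generates rank sequences by backtracking, abandoning a branch when its weight drops below $\mu_k^{-n}$ or its last rank refers to no color. It outputs those completed colorings that are almost greedy. At most $\mu_k^n$ sequences of each length survive, and we have just shown that every almost greedy coloring is found.
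\QED

To build $H$, list the almost greedy colorings, which include the greedy ones. For each of them, compute the at most $kn$ edges that it contributes. Sorting removes duplicates, and a graph search finds the components of $H$. By Lemmas~\ref{lem:H} and~\ref{lem:list}, we arrive at the result of this section.

\begin{thm}\label{thm:alg}
For every fixed $k$, one can solve $k$-Color Path and count the components of $\CC_k(G)$ deterministically in time $(k/e+\Oh(k^{2/3}\log k))^n\poly(n)$.
\end{thm}

\end{document}
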